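\documentclass{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\D{\mathsf{D}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\MM{\mathcal{M}}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\ov{\overline}
\def\Om{\Omega}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{prop}[Theo]{Proposition}
\newtheorem{cor}[Theo]{Corollary}
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{definition}[Theo]{Definition}
\newtheorem{remark}[Theo]{Remark}

\begin{document}

\begin{center}
\Large{Global smooth solutions of triangular reaction cross-diffusion systems\\ for all exponents and integrable data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
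We consider the triangular SKT system of Population Dynamics with power-law diffusion and competition rates, with or without self-diffusion. We prove that it has a global solution for all values of the exponents, in every dimension, when the first initial density is integrable and the second is bounded. This solution is smooth for positive times, and after time one it satisfies a bound which does not depend on the data. For data bounded above and away from zero, it is the only bounded solution. The proof rests on a local $L^\infty$ estimate, obtained from duality arguments and the weak Harnack inequality.
\end{abstract}

\section{Introduction}

Let $\Om$ be a smooth bounded domain of $\R^m$, $m\ge1$, with outward normal $n$. We study the nonnegative solutions of
\begin{align}
\label{s1} \pa_t u-\Delta[(d_u+d_\alpha u^\alpha+d_\beta v^\beta)\,u]&=u\,(r_u-r_au^a-r_bv^b)&&\text{in }\R_+\times\Om,\\
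\label{s2} \pa_t v-\Delta[(d_v+d_\gamma v^\gamma)\,v]&=v\,(r_v-r_cv^c-r_du^d)&&\text{in }\R_+\times\Om,\\
\label{s3} \nabla u\cdot n=\nabla v\cdot n&=0&&\text{on }\R_+\times\pa\Om,\\
\label{s4} u(0,\cdot)=u_{in},\quad v(0,\cdot)&=v_{in}&&\text{in }\Om.
\end{align}
The collection of all parameters is denoted by $\D$. We only prescribe their signs:
\begin{equation}\label{param}
d_u,d_v,d_\alpha,d_\gamma,r_u,r_v,r_a,r_c>0,\qquad d_\beta,r_b,r_d\ge0,\qquad a,b,c,d,\beta>0,\qquad\alpha,\gamma\ge0 .
\end{equation}
An equation without self-diffusion corresponds to $\alpha=0$ or $\gamma=0$.

The unknowns are the densities of two competing species, of which only the first reacts to the other by moving faster. When all exponents equal one, this is the triangular case of the model of Shigesada, Kawasaki and Teramoto \cite{SKT}. For general exponents, Trescases \cite{Tr} constructed global weak solutions for $(u_{in},v_{in})\in L^2(\Om)\times L^\infty(\Om)$ under the condition
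\begin{equation}\label{old}
(\alpha>0,\ d<2+\alpha,\ a<1+\alpha)\quad\text{or}\quad(\alpha=0,\ d\le2,\ a\le1).
\end{equation}
We remove this condition altogether, allow $u_{in}\in L^1(\Om)$, and obtain smooth solutions.

\subsection{Main Theorem}

We abbreviate \eqref{s1}--\eqref{s2} as $\pa_tu-\Delta A_1=R_1$ and $\pa_tv-\Delta A_2=R_2$, where $A_1=A_1(u,v)$, $A_2=A_2(v)$ and $R_i=R_i(u,v)$.

\begin{definition}\label{def:sol}
A pair $(u,v)$ of nonnegative functions is a {\bf very weak solution} of \eqref{s1}--\eqref{s4} if $u,v,A_1,A_2,R_1,R_2$ belong to $L^1_{\rm loc}(\R_+\times\ov\Om)$ and
\begin{align*}
\int_0^\infty\!\!\int_\Om(u\,\pa_t\psi+A_1\Delta\psi+R_1\psi)+\int_\Om u_{in}\psi(0,\cdot)&=0,\\
\int_0^\infty\!\!\int_\Om(v\,\pa_t\psi+A_2\Delta\psi+R_2\psi)+\int_\Om v_{in}\psi(0,\cdot)&=0
\end{align*}
for all $\psi\in C^2_c(\R_+\times\ov\Om)$ with $\nabla\psi\cdot n=0$ on $\pa\Om$. It is a {\bf regular solution} if in addition
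$$u,v\in C(\R_+;L^1(\Om))\cap C^\infty(]0,\infty[\times\ov\Om)$$
and \eqref{s1}--\eqref{s3} hold pointwise for $t>0$.
\end{definition}

\begin{Theo}\label{main}
Let $m\ge1$ and assume \eqref{param}. Let $u_{in}\in L^1(\Om)$ and $v_{in}\in L^\infty(\Om)$ be nonnegative.

\smallskip\noindent
\textbf{i)} System \eqref{s1}--\eqref{s4} has a global regular solution $(u,v)$. Each component is positive for $t>0$, unless its initial datum is zero. With $\kappa=m+2+2(1+\alpha)/a$, we have
\begin{align}
\label{th1}\sup_\Om v(t)&\le\max\big\{\|v_{in}\|_\infty,(r_v/r_c)^{1/c}\big\}&&\text{for }t>0,\\
\label{th2}\sup_\Om u(t)&\le C(\Om,\D,\|v_{in}\|_\infty)\,(1+t^{-\kappa})&&\text{for }t>0,\\
\label{th3}\sup_\Om u(t)+\sup_\Om v(t)&\le C(\Om,\D)&&\text{for }t\ge1.
\end{align}
\textbf{ii)} If $u_{in}\in L^\infty(\Om)$, then $u\le C(\Om,\D,\|u_{in}\|_\infty,\|v_{in}\|_\infty)$ on $\R_+\times\Om$. If moreover
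\begin{equation}\label{uniq}
\big(\min(b,\beta)\ge1\ \text{ or }\ \inf v_{in}>0\big)\quad\text{and}\quad\big(d\ge1\ \text{ or }\ \inf u_{in}>0\big),
\end{equation}
then $(u,v)$ is the only very weak solution in $L^\infty_{\rm loc}(\R_+\times\ov\Om)^2$.

\smallskip\noindent
\textbf{iii)} If $u_{in}\in L^\infty(\Om)$, or if $u_{in}\in L^2(\Om)$ and $d\le2+\alpha$, then
$$u\in L^{\max(2+\alpha,1+a,d)}_{\rm loc}(\R_+\times\ov\Om),\qquad\nabla A_1,\ \nabla A_2\in L^1_{\rm loc}(\R_+\times\ov\Om),$$
and $(u,v)$ is also a weak solution in the sense of \cite[Definition 1.1]{Tr}.
\end{Theo}

\begin{remark}
Since \eqref{old} implies $d\le2+\alpha$, part iii) contains the existence statement of \cite{Tr}.

The central estimate, Proposition \ref{prop:local}, holds for any reaction terms such that $R_1\le C(1+u)$ and $-C(1+u)^d\le R_2\le C$. In particular, it does not use the damping $-r_au^{1+a}$.

The exponent $\kappa$ has not been optimized. We do not prove uniqueness for unbounded $u_{in}$, nor when \eqref{uniq} fails, in which case the coupling is not Lipschitz continuous on the range of the data.
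\end{remark}

\subsection{In the literature}

Local classical solutions are provided by the theory of Amann \cite{Am90,Am93}. For the triangular system with linear rates, global strong solutions were obtained in dimension two by Lou, Ni and Wu \cite{LNW}. Hoang, Nguyen and Phan \cite{HNP} treated all dimensions when the first equation has self-diffusion, and Bouton, Desvillettes and Dietert \cite{BDD} treated $m\le4$ without self-diffusion. Very recently, Bai, Guo and Zhou \cite{BGZ} proved global existence and uniform boundedness for linear rates and smooth data in every dimension, with or without self-diffusion. Their theorem also covers the non-triangular system, which we do not consider. Thus, for linear rates, what is new in Theorem \ref{main} is the treatment of rough data and the bounds independent of the data.

For power laws, the results we know of all restrict the exponents or the dimension. Without self-diffusion, smooth solutions were obtained when the damping dominates \cite{PT,Ya}, for instance when $a>d$. Desvillettes and Trescases \cite{DT} covered the cases $a>d$ and ($a\le1$, $d\le2$), for $\beta\ge1$, by means of weak solutions. Bertolino \cite{Be} gave blow-up criteria on the torus, and global solutions for $m\le2$ and logistic-type reactions. The work closest to ours, besides \cite{Tr} and \cite{BGZ}, is that of Guerand, Menegaki and Trescases \cite{GMT}. For powers smoothed near zero and regular data, they prove that the smooth solution is global if $\alpha>0$ and
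$$d<\tfrac12\max\Big\{1+a,\,2+\alpha,\,a+\alpha,\,2\alpha+\tfrac2m\Big\},\qquad d<\max\Big\{\frac{8\alpha(m+1)}{(m^2-4)_+},\frac{4\alpha+2a}{m+2}\Big\}.$$
They ask how much self-diffusion is needed for smoothness. For system \eqref{s1}--\eqref{s4}, Theorem \ref{main} shows that none is needed, whatever $a$, $d$ and $m$.

Several of our tools come from elsewhere. The time integral of $A_1$ is a familiar object in duality methods, see \cite{PiSc,FMT,BDD}. Lemma \ref{lem:RH} is a version of the reverse H\"older inequality for adjoint solutions of Fabes and Stroock \cite{FS}, see \cite{Es} for the parabolic case. Applying the weak Harnack inequality to $\sup v-v$ on successive scales is a classical device for elliptic systems, see \cite{Ca}. The choice of levels in Lemma \ref{lem:point} is in the spirit of Kilpel\"ainen and Mal\'y \cite{KM}. Finally, reflection at the boundary, rescaling of time at a large maximum, and an iteration leading from a local mean to a point value are also used in \cite{BGZ}.

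\subsection{Notations}

We write $\R_+=[0,\infty[$, $\|\cdot\|_p$ for the norm of $L^p(\Om)$, and $e^{s\Delta}$ for the Neumann heat semigroup. The ball of centre $x$ and radius $r$ is $B_r(x)$. For $z=(t,x)$, we set $Q_r(z)=\,]t-r^2,t]\times B_r(x)$. The centre is omitted when it is the origin. The mean value of $h$ on a set $Q$ is $\langle h\rangle_Q$. We put $\beta'=\min(\beta,1)$.

The letter $V$ denotes an upper bound for $v$. Unless stated otherwise, constants $C$ depend only on $\Om$, $\D$ and $V$. Subscripts indicate a further dependence.

\subsection{Plan of the paper}

Section \ref{sec:apriori} contains the bounds for smooth solutions. The idea is that, near a point where $u$ reaches a large maximum $K$, the function $v$ is almost constant below a scale $K^{-N}$. Only $O(\log K)$ dyadic scales remain to be crossed, however large $d$ is. If $\alpha>0$, cross-diffusion contributes a negative power of $K$ at each scale, so its total effect is small. If $\alpha=0$, we use that a bounded subsolution is close to a constant, in mean, at all but a bounded number of scales around each point. The total loss is then an arbitrarily small power of $K$.

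In Section \ref{sec:approx} we build global solutions for regularized data and show that no initial layer forms. Part i) is proved in Section \ref{sec:existence}, and parts ii) and iii) in Section \ref{sec:special}.

\section{\emph{A priori} estimates}\label{sec:apriori}

By a \emph{smooth solution} on $[0,T]$ we mean a pair of positive functions in $C^\infty([0,T]\times\ov\Om)$ which satisfies \eqref{s1}--\eqref{s3}. We fix one and call $(u_0,v_0)$ its initial value.

\subsection{Basic estimates}

We have $R_1,R_2\le C(\D)$. Comparing $v$ with the solutions of $y'=r_vy-r_cy^{1+c}$ gives
\begin{equation}\label{es:v}
v\le\max\big\{\|v_0\|_\infty,(r_v/r_c)^{1/c}\big\},\qquad\sup_\Om v(t)\le C(\D)(1+t^{-1/c}).
\end{equation}
By Jensen's inequality, $y=\langle u\rangle_\Om$ satisfies $y'\le r_uy-r_ay^{1+a}$. Hence
\begin{equation}\label{es:mass}
\int_\Om u(t)\le\int_\Om u_0+Ct,\qquad\int_\Om u(t)\le C(1+t^{-1/a}).
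\end{equation}

\subsection{The time integral of $A_1$}

In this subsection $T\le1$. The function $W(t,x)=\int_0^tA_1(u,v)(s,x)\,\mathrm ds$ is increasing in $t$ and satisfies the Neumann condition. Integrating \eqref{s1} in time, we find
\begin{equation}\label{eq:W}
u-\Delta W=u_0+\int_0^tR_1\le u_0+C.
\end{equation}

\begin{lem}\label{lem:W}
Let $\mathcal O$ be either $\Om$ or a ball with closure in $\Om$. Let $\lambda\ge1$, and let $0\le Z\in C^2(\ov{\mathcal O})$ satisfy $u_0+\Delta Z\le\lambda$. Assume that, on $\pa\mathcal O$, we have $\nabla Z\cdot n=0$ in the first case and $W(T)\le Z$ in the second. Then $W\le Z+C\lambda^{1+\alpha}t$ on $[0,T]\times\mathcal O$.
\end{lem}

\begin{proof}
Let $\Lambda>0$ and suppose that $Y=W-Z-\Lambda t$ has a positive maximum, at $(t,x)$. Then $t>0$, and $x\in\mathcal O$ in the second case. At this point $\pa_tY\ge0$ and $\Delta Y\le0$. The latter inequality holds also if $x\in\pa\Om$, since the Neumann condition then forces $\nabla Y=0$. By \eqref{eq:W}, $u(t,x)\le\lambda+C$. Thus $\Lambda\le\pa_tW=A_1\le C\lambda^{1+\alpha}$. For any larger $\Lambda$ we therefore have $Y\le0$.
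\end{proof}

We first take $Z=0$. We then take $Z=\int_0^1e^{s\Delta}u_0\,\mathrm ds$, which satisfies $\int_\Om Z=\|u_0\|_1$ and $u_0+\Delta Z=e^{\Delta}u_0\le C\|u_0\|_1$, and is smooth by elliptic regularity. This gives
\begin{equation}\label{es:W}
W\le C(1+\|u_0\|_\infty)^{1+\alpha}\,t,\qquad\int_0^T\!\!\int_\Om A_1\le C(1+\|u_0\|_1)^{1+\alpha}.
\end{equation}

\subsection{Localization}\label{subsec:loc}

An operator $\LL\phi=g^{-1}\nabla\cdot(gG\nabla\phi)$ on $B_1$ is called \emph{admissible} if the function $g(x)$ and the symmetric matrix $G(x)$ are $1$-Lipschitz, with $\frac12\le g\le2$ and $\frac12I\le G\le2I$.

\begin{definition}
Fix $C_0>0$. A {\bf local solution} is a pair of positive functions $u,v$ on $\ov{Q_1}$, of class $C^1$ in $t$ and $C^2$ in $x$, such that $v\le V$ and, for some admissible $\LL$,
\begin{equation}\label{local}
\pa_tu-\LL A_1(u,v)\le C_0(1+u),\qquad-C_0(1+u)^d\le\pa_tv-\LL A_2(v)\le C_0\quad\text{a.e.\ in }Q_1.
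\end{equation}
\end{definition}

In statements on local solutions, constants depend only on $m$, $\D$, $V$ and $C_0$. If $Q_r(t_0,x_0)\subset Q_1$, composition with $(t,x)\mapsto(t_0+r^2t,x_0+rx)$ gives a new local solution, which we call the \emph{zoom} on this cylinder. For the zoom, $g$ and $G$ are $r$-Lipschitz, and \eqref{local} holds with $r^2C_0$ in place of $C_0$.

The boundary is handled by reflection. Near $\pa\Om$ we use finitely many charts $(y',y_m)\mapsto P(y')-y_m\,n(P(y'))$, where $P$ parametrizes a piece of $\pa\Om$. In these coordinates the Laplacian has the form $g^{-1}\nabla\cdot(gG\nabla)$, with $G_{im}=0$ for $i<m$. The even extensions in $y_m$ of $g$ and $G$ are Lipschitz. The even extension of a smooth function satisfying the Neumann condition is $C^2$, and the extended operator commutes with this extension.

After an affine change of variables which normalizes the metric at the centre, we obtain $r_0=r_0(\Om)\in\,]0,1]$ with the following property. For $x_0\in\ov\Om$ and $r\le r_0$, there are an admissible $\LL$ and a map $\pi:B_1\to\ov\Om\cap B_{2r}(x_0)$, with $\pi(0)=x_0$, such that
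\begin{equation}\label{chart}
\LL(\phi\circ\pi)=r^2(\Delta\phi)\circ\pi,\qquad\int_{B_1}|h\circ\pi|\le Cr^{-m}\int_{\Om\cap B_{2r}(x_0)}|h|
\end{equation}
for all smooth $\phi$ satisfying the Neumann condition and all $h\in L^1(\Om)$. Away from $\pa\Om$, one simply takes $\pi(y)=x_0+ry$. Consequently, if $(u,v)$ is a smooth solution and $r^2\le t_0\le T$, then $(u,v)(t_0+r^2t,\pi(y))$ is a local solution with $C_0=C(\D,V)$.

We shall use three results of the De Giorgi--Nash--Moser theory, see \cite{AS,Tru} and \cite[Chapter VI]{Li}. Let
$$\PP w=\pa_tw-\nabla\cdot(M\nabla w+w\,\mathbf b_1)-\mathbf b_2\cdot\nabla w-\mathbf b_0w$$
have measurable coefficients on $Q_1$, with $M$ symmetric, $\Lambda^{-1}I\le M\le\Lambda I$ and $|\mathbf b_i|\le\Lambda$. Let $\eta\ge0$. The inequalities on $\PP w$ below are meant in the usual weak sense, and $C$ and $\sigma\in\,]0,1[$ depend only on $m$ and $\Lambda$.
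\begin{itemize}
\item[\textbf{P1}] If $\PP w\le\eta$, then $\sup_{Q_{1/2}}w\le C(\|w_+\|_{L^2(Q_1)}+\eta)$.
\item[\textbf{P2}] If $|\PP w|\le\eta$, then $\osc_{Q_r}w\le Cr^\sigma(\sup_{Q_1}|w|+\eta)$ for $r\le1$.
\item[\textbf{P3}] If $w\ge0$, $\PP w\ge-\eta$ and $0<\tau<\frac14$, then $\int_{-1+\tau}^{-\tau}\int_{B_{1/2}}w\le C_\tau(\inf_{Q_\tau}w+\eta)$.
\end{itemize}
Since $d_v\le A_2'(v)\le C$, the expression $\pa_tv-\LL A_2(v)$ is of the form $\PP v$, with $\mathbf b_0=0$ and $\mathbf b_1=0$.

\subsection{Duality estimates when $\alpha=0$}

Let $(u,v)$ be a local solution with $\alpha=0$. Then $A_1=\mu u$, where $\mu=d_u+d_\alpha+d_\beta v^\beta$ lies between two positive constants. Set $\MM\psi=-\pa_t\psi-\mu\LL\psi$. Integration by parts in \eqref{local} gives
\begin{equation}\label{test}
\int_{Q_1}g\,u\,\MM\psi\le C_0\int_{Q_1}g\,(1+u)\,\psi
\end{equation}
for every $\psi\ge0$ which vanishes near $\{t=-1\}\cup\{|x|=1\}$ and lies in the parabolic Sobolev space $W^{1,2}_q(Q_1)$ for all finite $q$. The term at $t=0$ has been dropped, as it has the right sign.

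\begin{lem}\label{lem:RH}
We have $\|u\|_{L^{(m+1)/m}(Q_{1/2})}\le C\int_{Q_1}(1+u)$.
\end{lem}

\begin{proof}
Let $h\ge0$ be smooth, with compact support in the interior of $Q_{1/2}$ and $\|h\|_{L^{m+1}}\le1$. Let $\phi$ solve $\MM\phi=h$ in $Q_1$, with $\phi=0$ for $t=0$ and for $|x|=1$. The leading coefficients are continuous, so $\phi$ exists and lies in every $W^{1,2}_q(Q_1)$ \cite[Chapter IV, Theorem 9.1]{LSU}. Krylov's maximum principle (\cite{Kr}, \cite[Theorem 7.1]{Li}) states that $0\le\phi\le C\|h\|_{L^{m+1}}$, where $C$ depends only on $m$, the ellipticity constants and the bound on the first-order coefficients.

Let $\zeta$ be a smooth cut-off function, equal to $1$ on $Q_{1/2}$ and to $0$ outside $Q_{3/4}$. For $\psi=\zeta^2(1-e^{-\phi})$ we have
$$\MM\psi=\zeta^2e^{-\phi}\big(h+\mu\,G\nabla\phi\cdot\nabla\phi\big)-4\mu\,\zeta e^{-\phi}G\nabla\zeta\cdot\nabla\phi+(1-e^{-\phi})\,\MM(\zeta^2)\ge\frac hC-C,$$
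by Young's inequality. Now \eqref{test} gives $\int uh\le C\int_{Q_1}(1+u)$, and we take the supremum over $h$.
\end{proof}

The next lemma says that the means of $u$ grow more slowly than any power of the inverse radius. Its proof uses only the upper bound on $\pa_tv-\LL A_2(v)$.

\begin{lem}\label{lem:Morrey}
For all $\eps>0$ and $0<r\le1$, we have $\langle u\rangle_{Q_r}\le C_\eps\,r^{-\eps}\int_{Q_1}(1+u)$.
\end{lem}

\begin{proof}
Define
$$J(r)=\langle1+u\rangle_{Q_r},\qquad S(r)=\sup_{Q_r}v,\qquad\omega(r)=\langle S(r)-v\rangle_{Q_{r/2}}.$$

\paragraph{First step: passing from one scale to the next.}
We claim that for $0<\theta\le\frac1{16}$ and $r\le1$,
\begin{equation}\label{onestep}
J(\theta r)\le\Big(C_1+C_\theta\big(r+\omega(r)^{\beta'/(m+1)}\big)\Big)J(r),
\end{equation}
where $C_1\ge1$ does not depend on $\theta$. We work with the zoom on $Q_r$. Let $\bar\mu=d_u+d_\alpha+d_\beta S(r)^\beta$ and $\LL_0=\sum G_{ij}(0)\pa_i\pa_j$. Since $|\mu-\bar\mu|^{m+1}\le C(S(r)-v)^{\beta'}$, Jensen's inequality gives
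\begin{equation}\label{muclose}
\|\mu-\bar\mu\|_{L^{m+1}(Q_{1/2})}\le C\omega(r)^{\beta'/(m+1)}.
\end{equation}

Choose a smooth $h$ supported in $]-4\theta^2,4\theta^2[\times B_{2\theta}$, with $0\le h\le|Q_\theta|^{-1}$ and $h=|Q_\theta|^{-1}$ on $Q_\theta$. On $\R\times\R^m$, set $\phi(t)=\int_t^\infty e^{(s-t)\bar\mu\LL_0}h(s)\,\mathrm ds$. Then $\phi\ge0$ and $-\pa_t\phi-\bar\mu\LL_0\phi=h$. The functions $\phi$, $\nabla\phi$ and $\nabla^2\phi$ are bounded by $C_\theta$. On $Q_1\setminus Q_{1/4}$ we have the better bound $\phi+|\nabla\phi|\le C$, because $\int h\le C$ and this set is at parabolic distance at least $\frac18$ from the support of $h$.

Take $\psi=\zeta\phi$, where the cut-off $\zeta$ equals $1$ on $Q_{1/4}$ and $0$ outside $Q_{1/2}$. Then $-\pa_t\psi-\bar\mu\LL_0\psi\ge h-C$ on $Q_1$. As $g$ and $G$ are $r$-Lipschitz, $|(\LL-\LL_0)\psi|\le C_\theta r$. Hence
$$\MM\psi\ge h-C-C_\theta\big(r+|\mu-\bar\mu|\,\mathbf 1_{Q_{1/2}}\big).$$
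We insert this in \eqref{test}, where $C_0$ is now replaced by $r^2C_0$, and get
$$\langle u\rangle_{Q_\theta}\le(C+C_\theta r)\int_{Q_1}(1+u)+C_\theta\int_{Q_{1/2}}|\mu-\bar\mu|\,u.$$
H\"older's inequality, \eqref{muclose} and Lemma \ref{lem:RH} give \eqref{onestep}.

\paragraph{Second step: counting the bad scales.}
We claim that for $\delta>0$, the number of integers $j\ge0$ with $\omega(\theta^j)>\delta$ is at most $C_{\theta,\delta}$. Apply \textbf{P3} to the zoom of $S(r)-v$ on $Q_r$. On the top layer of $Q_{r/2}$, which \textbf{P3} does not cover, use $S(r)-v\le V$. This gives
$$\omega(r)\le4V\tau+C_\tau\big(S(r)-S(\tau r)+r^2\big).$$
Take $\tau=\theta^\ell$, with an integer $\ell\ge1$ such that $4V\tau\le\delta/2$. The function $S$ is nondecreasing, with values in $[0,V]$. Therefore
$$\sum_{j\ge0}\big(S(\theta^j)-S(\theta^{j+\ell})+\theta^{2j}\big)\le\ell V+2.$$
All terms are nonnegative, and each $j$ with $\omega(\theta^j)>\delta$ contributes at least $\delta/(2C_\tau)$. The claim follows.

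\paragraph{Third step: iteration.}
Fix $\theta\le\frac1{16}$ such that $2C_1\le\theta^{-\eps}$. By the first two steps, $J(\theta^{j+1})\le2C_1J(\theta^j)$ for all $j\ge0$ with at most $C_\eps$ exceptions. For the exceptional $j$ we use the trivial bound $J(\theta^{j+1})\le\theta^{-m-2}J(\theta^j)$. Thus $J(\theta^j)\le C_\eps\theta^{-j\eps}J(1)$ for all $j$. Intermediate radii cost one more factor $\theta^{-m-2}$.
\end{proof}

\subsection{A pointwise estimate}

The following lemma on scalar equations will be used for all $\alpha\ge0$. No derivative of the perturbation $F$ enters the estimate, which is what allows us to treat every $\beta>0$.

\begin{lem}\label{lem:point}
Let $\LL$ be admissible, $\Lambda\ge1$ and $\eta\ge0$. Let $\Phi\in C^1([0,2])$ satisfy $0<\Phi'\le\Lambda$ on $[0,2]$ and $\Phi'\ge1/\Lambda$ on $[\frac12,2]$. Let $w,F\in C^1(\ov{Q_1})$ satisfy $0\le w\le2$, $|F|\le1$ and, in the weak sense,
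$$\pa_tw-\LL(\Phi(w)+F)=h,\qquad\text{with }h\in L^\infty(Q_1),\quad h\le\eta.$$
Then, with $\eps_j=\sup_{Q_{2^{-j}}}|F|$ and $C=C(m,\Lambda)$,
$$w(0,0)\le\frac12+C\Big(\|(w-\tfrac12)_+\|_{L^2(Q_1)}+\eta+\sum_{j\ge0}\sqrt{\eps_j}\Big).$$
\end{lem}

\begin{proof}
Extend $\Phi$ to a $C^1$ function on $\R$ such that $0<\Phi'\le\Lambda$, and $\Phi'\ge1/\Lambda$ outside $[-1,\frac12]$. Let $\tilde w\in L^2(-1,0;H^1(B_1))\cap C([-1,0];L^2(B_1))$ be a weak solution of
$$\pa_t\tilde w-\LL\Phi(\tilde w)=h,\qquad\tilde w(-1)=w(-1),\qquad\tilde w=\Phi^{-1}(\Phi(w)+F)\ \text{ for }|x|=1.$$
It exists by Schauder's fixed point theorem in $L^2(Q_1)$, applied after freezing the coefficient $\Phi'(\tilde w)$. Indeed, $\Phi'$ is continuous and lies between two positive constants, and the lateral datum is $C^1$. The value of $\inf\Phi'$ plays no role below.

Put $e=w-\tilde w$ and $\Theta=\Phi(w)-\Phi(\tilde w)$, so that $e\Theta\ge0$. We have $\pa_te=\LL(\Theta+F)$, $e(-1)=0$, and $\Theta+F=0$ for $|x|=1$. Test this equation with $g\xi$, where $\xi(t)\in H^1_0(B_1)$ solves $-\LL\xi=e$. We get
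$$\frac12\int_{B_1}g\,G\nabla\xi\cdot\nabla\xi\,\Big|_{t=0}+\int_{Q_1}g\,e\,(\Theta+F)=0,\qquad\text{hence}\qquad\mathcal I:=\int_{Q_1}e\Theta\le4\eps_0\int_{Q_1}|e|.$$
Where $|e|\ge3$, we have $|\Theta|\ge(|e|-\frac32)/\Lambda\ge|e|/(2\Lambda)$. So $e^2\le9+2\Lambda e\Theta$ everywhere, and $\mathcal I\le C\eps_0(1+\mathcal I)^{1/2}$. Since $\eps_0\le1$, this gives $\mathcal I\le C\eps_0$. For any level $l\ge\frac12$, the quantity $|(w-l)_+-(\tilde w-l)_+|$ is bounded both by $|e|$ and by $\Lambda|\Theta|$. Therefore
\begin{equation}\label{compare}
\|(w-l)_+-(\tilde w-l)_+\|_{L^2(Q_1)}\le C\sqrt{\eps_0}\qquad\text{for all }l\ge\tfrac12.
\end{equation}

For such $l$ we have $\PP(\tilde w-l)_+\le\eta$, for an operator with $M=\Phi'(\max(\tilde w,\frac12))\,G$ whose bounds depend only on $m$ and $\Lambda$. By \textbf{P1} and \eqref{compare},
$$\sup_{Q_{1/2}}\tilde w\le l':=l+C\big(\|(w-l)_+\|_{L^2(Q_1)}+\sqrt{\eps_0}+\eta\big).$$
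Using \eqref{compare} at the level $l'$, we deduce that $\|(w-l')_+\|_{L^2(Q_{1/2})}\le C\sqrt{\eps_0}$.

We apply this conclusion to the zooms on $Q_{2^{-j}}$, $j\ge0$, starting from $l_0=\frac12$. We obtain nondecreasing levels $l_j$ such that, with $X_j=\langle(w-l_j)_+^2\rangle_{Q_{2^{-j}}}^{1/2}$,
$$l_{j+1}\le l_j+C\big(X_j+\sqrt{\eps_j}+4^{-j}\eta\big),\qquad X_{j+1}\le C\sqrt{\eps_j}.$$
We may assume that $\sum\sqrt{\eps_j}<\infty$. Then $X_j\to0$, so that $w(0,0)\le\lim l_j$ by continuity. Summing the increments of $l_j$ ends the proof.
\end{proof}

\subsection{Bounds in $L^\infty$}

\begin{prop}\label{prop:local}
Under \eqref{param}, every local solution satisfies $u(0,0)\le C\big(1+\int_{Q_1}u^{1+\alpha}\big)^2$.
\end{prop}

\begin{proof}
\emph{First step: an almost maximal point.} We show that there is a constant $K_0\ge1$ such that
\begin{equation}\label{claim}
u(0,0)=K\ge K_0\ \text{ and }\ \sup_{Q_1}u\le2K\qquad\Longrightarrow\qquad K^{1/2}\le C\Big(1+\int_{Q_1}u^{1+\alpha}\Big).
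\end{equation}
Under these assumptions $|\pa_tv-\LL A_2(v)|\le CK^d$. By \textbf{P2} and the bound $v\le V$,
$$\osc_{Q_r}v^\beta\le C\min(1,K^dr^\sigma)^{\beta'}.$$
Set $\rho=1$ if $\alpha>0$, and $\rho=K^{-(d+1)/\sigma}$ if $\alpha=0$. For $(t,x)\in\ov{Q_1}$, define
\begin{gather*}
w(t,x)=K^{-1}u(K^{-\alpha}\rho^2t,\rho x),\qquad\Phi(s)=d_\alpha s^{1+\alpha}+K^{-\alpha}\big(d_u+d_\beta v(0,0)^\beta\big)s,\\
F(t,x)=d_\beta K^{-\alpha}\big(v(K^{-\alpha}\rho^2t,\rho x)^\beta-v(0,0)^\beta\big)\,w(t,x).
\end{gather*}
With the rescaled operator, still denoted by $\LL$, the function $\pa_tw-\LL(\Phi(w)+F)$ is bounded, and it is at most $\eta=3C_0K^{-\alpha}\rho^2$. The function $\Phi$ satisfies the assumptions of Lemma \ref{lem:point}, with $\Lambda$ independent of $K\ge1$. Moreover, $\eps_j\le CK^{-\alpha}\min(1,K^d\rho^\sigma2^{-j\sigma})^{\beta'}$, so that
$$\sum_{j\ge0}\sqrt{\eps_j}\le\begin{cases}CK^{-\alpha/2}(1+\log K)&\text{if }\alpha>0,\\ CK^{-\beta'/2}&\text{if }\alpha=0.\end{cases}$$
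In both cases this bound and $\eta$ tend to zero as $K\to\infty$. Since $w(0,0)=1$, Lemma \ref{lem:point} gives $\|(w-\frac12)_+\|_{L^2(Q_1)}\ge1/C$ if $K_0$ is large enough. As $w\le2$, it follows that $\int_{Q_1}w^{1+\alpha}\ge1/C$. In the original variables, this implies
$$K\le C\,\langle u^{1+\alpha}\rangle_{Q_\rho}.$$
If $\alpha>0$, then $\rho=1$ and \eqref{claim} is proved. If $\alpha=0$, Lemma \ref{lem:Morrey} with $\eps=\sigma/(2d+2)$ bounds the right-hand side by $CK^{1/2}\int_{Q_1}(1+u)$, and \eqref{claim} follows again.

\smallskip
\emph{Second step: choice of the point.} Let $p=2(m+2)$ and $\delta(t,x)=\min(1-|x|,\sqrt{1+t})$. Let $z_0$ maximize $\delta^pu$ on $\ov{Q_1}$. Put $K=u(z_0)$ and $r=(1-2^{-1/p})\delta(z_0)$. Then $Q_r(z_0)\subset Q_1$. On this cylinder $\delta\ge2^{-1/p}\delta(z_0)$, and therefore $u\le2K$. Also,
$$u(0,0)\le\delta(z_0)^pK\le C\big(r^{m+2}K^{1/2}\big)^2.$$
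If $K<K_0$, we are done. Otherwise, \eqref{claim} for the zoom on $Q_r(z_0)$ gives $r^{m+2}K^{1/2}\le C(1+\int_{Q_1}u^{1+\alpha})$.
\end{proof}

\begin{cor}\label{cor:bounds}
Let $(u,v)$ be a smooth solution on $[0,T]$. For $x\in\ov\Om$, $0<r\le r_0$ and $r^2\le t\le T$,
\begin{equation}\label{es:loc}
u(t,x)\le C\Big(1+r^{-m-2}\int_{t-r^2}^t\int_{\Om\cap B_{2r}(x)}A_1\Big)^2.
\end{equation}
Moreover, with constants independent of $T$,
\begin{equation}\label{es:glob}
u(t,x)\le C(1+t^{-\kappa}),\qquad u\le C(1+\|u_0\|_\infty)^{2+2\alpha},\qquad u+v\le C(\Om,\D)\ \text{ for }t\ge1.
\end{equation}
\end{cor}

\begin{proof}
Estimate \eqref{es:loc} follows from Proposition \ref{prop:local}, \eqref{chart} and $A_1\ge d_\alpha u^{1+\alpha}$.

Take $r^2=\min(t/2,r_0^2)$, and use the second bound in \eqref{es:W} with initial time $t-r^2$. By \eqref{es:mass}, the integral in \eqref{es:loc} is at most $C(1+t^{-1/a})^{1+\alpha}$. This proves the first bound in \eqref{es:glob}, and hence the second one for $t\ge r_0^2$. For $t\le r_0^2$, take $r^2=t$ and use the first bound in \eqref{es:W}.

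Finally, by \eqref{es:v}, we may take $V=C(\D)$ from time $\frac12$ on. The first bound in \eqref{es:glob}, with this initial time, gives the third.
\end{proof}

\section{Approximating scheme}\label{sec:approx}

We regularize only the initial data, and keep the equations unchanged.

\subsection{Definition of the scheme}

\begin{lem}\label{lem:reg}
Let $(u,v)$ be a smooth solution on $[t_0,T]$. Assume that $u,v\le K$, that $T-t_0\le K$, and that $\int_\Om u(t_0)$ and $\int_\Om v(t_0)$ are at least $1/K$. Then $1/u$, $1/v$ and each derivative of $u$ and $v$ are bounded on $[t_0+1/K,T]\times\ov\Om$, by constants depending only on $\Om$, $\D$, $K$ and the order of the derivative.
\end{lem}

\begin{proof}
Each of the following steps holds after an arbitrarily short waiting time. The rates $R_1/u$ and $R_2/v$ are bounded, so both masses stay above $1/C$. In the charts \eqref{chart}, $v$ solves an equation $\PP v=0$. By \textbf{P2} it is bounded in a H\"older space. By \textbf{P3}, applied along finite chains of cylinders in the connected set $\ov\Om$, we have $v\ge1/C$.

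Next, $U_1=A_1(u,v)$ and $U_2=A_2(v)$ satisfy the Neumann condition and
\begin{equation}\label{nondiv}
\pa_tU_2-A_2'(v)\Delta U_2=A_2'(v)R_2,\qquad\pa_tU_1-(\pa_uA_1)\Delta U_1=(\pa_uA_1)R_1+(\pa_vA_1)\,\pa_tv.
\end{equation}
The first equation has a H\"older continuous coefficient and a bounded right-hand side. So $U_2$ is bounded in $W^{1,2}_q$ for all finite $q$ \cite[Chapter IV, \S9]{LSU}, and $\nabla v$ and $\nabla v^\beta$ are bounded. Therefore
\begin{equation}\label{udiv}
\pa_tu=\nabla\cdot\big((\pa_uA_1)\nabla u+d_\beta u\nabla v^\beta\big)+(R_1/u)\,u
\end{equation}
is also an equation $\PP u=0$ in the charts. As above, $u$ is bounded in a H\"older space and $u\ge1/C$.

The pair $(u,v)$ now ranges in a fixed compact subset of $]0,\infty[^2$. There all nonlinearities are smooth and $(u,v)\mapsto(A_1,A_2)$ is a diffeomorphism onto its image. Schauder estimates \cite[Chapter IV, \S5]{LSU}, applied alternately to the two equations in \eqref{nondiv}, bound all derivatives.
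\end{proof}

On the open set $]0,\infty[^2$, the diffusion matrix of the system is smooth and triangular, with positive diagonal entries. Amann's theorem \cite{Am90,Am93} then gives the following. For $q>\max(m,2)$ and data in $W^{1,q}(\Om)^2$ which are positive on $\ov\Om$, there is a maximal positive solution in
$$C([0,T^*[;W^{1,q}(\Om))^2\cap C^\infty(]0,T^*[\times\ov\Om)^2.$$
If $T^*<\infty$, this solution cannot remain both bounded in $W^{1,q}$ and bounded away from zero. By \eqref{es:v}, Corollary \ref{cor:bounds} and Lemma \ref{lem:reg}, applied from a positive initial time, we conclude that $T^*=\infty$.

For $k\ge1$, we solve the system with the data $(e^{s\Delta}u_{in}+s,\,e^{s\Delta}v_{in}+s)$, where $s=s_k>0$ is small, and then move the origin of time slightly forward. This yields solutions $(u_k,v_k)$, smooth on $\R_+\times\ov\Om$, whose initial values satisfy
\begin{equation}\label{data}
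\begin{gathered}
\|u_k^0-u_{in}\|_1+\|v_k^0-v_{in}\|_1\le2^{-k},\qquad\inf v_{in}\le v_k^0\le\|v_{in}\|_\infty+2^{-k},\\
\inf u_{in}\le u_k^0,\qquad\|u_k^0\|_q\le\|u_{in}\|_q+1\quad(q=2,\infty).
\end{gathered}
\end{equation}
From now on $V=\max\{\|v_{in}\|_\infty+1,(r_v/r_c)^{1/c}\}$.

\subsection{Uniform estimates near the initial time}

The bound $u_k\le C(1+t^{-\kappa})$ does not by itself prevent the terms $u_k^{1+a}$ and $v_ku_k^d$ from absorbing part of the initial data instantaneously in the limit. To exclude this, we bound $u_k$ in a parabolic region above almost every point of $\Om$. In this subsection, constants may also depend on $\|u_{in}\|_1$, but not on $k$.

All the $u_k^0$ are dominated by $u^*=u_{in}+\sum_k|u_k^0-u_{in}|\in L^1(\Om)$. For $\lambda\ge1$, let
$$E_\lambda=\Big\{x\in\Om:\ \dist(x,\pa\Om)\ge\frac1\lambda,\quad\int_{B_s(x)}u^*\le\lambda s^m\ \text{ for }0<s\le\frac1\lambda\Big\},\qquad t_\lambda=\min\Big(r_0,\frac1{15\lambda}\Big)^2.$$
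These sets are compact and increase with $\lambda$. By Lebesgue's differentiation theorem, $|\Om\setminus E_\lambda|\to0$ as $\lambda\to\infty$. We only consider $\lambda$ such that $E_\lambda\ne\emptyset$.

\begin{lem}\label{lem:saw}
If $0\le t\le t_\lambda$ and $\dist(x,E_\lambda)\le\sqrt t$, then $u_k(t,x)\le C_\lambda$.
\end{lem}

\begin{proof}
We drop the index $k$, and choose as origin a point of $E_\lambda$ such that $|x|\le\sqrt t$. By continuity we may assume $t>0$. Let $\ell=1/(5\lambda)$, and choose an integer $N\ge0$ such that $r=2^{-N}\ell\in[3\sqrt t,6\sqrt t]$. By \eqref{es:loc} with radius $\sqrt t$, it is enough to prove that
\begin{equation}\label{goal}
\int_{B_r}W(r^2)\le C_\lambda r^{m+2}.
\end{equation}

Put $s_j=2^jr$ for $0\le j\le N+1$. Choose smooth functions $\varphi_j\ge0$ whose sum is $1$ on $B_{2\ell}$ and at most $1$ everywhere, with $\varphi_0$ supported in $\{|y|\le2r\}$ and $\varphi_j$ supported in $\{s_j/2\le|y|\le2s_j\}$ for $j\ge1$. Then $\int\varphi_ju_0\le C\lambda s_j^m$.

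Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^m$. Set $\nu_s=|B_s|^{-1}\mathbf 1_{B_s}$ and $\Gamma_s=\Gamma-\Gamma*\nu_s$. The function $\Gamma_s$ is nonnegative, vanishes outside $B_s$, and has integral $Cs^2$. Define the smooth nonnegative function
$$Z_1=\sum_j\Gamma_{s_j/4}*(\varphi_ju_0),\qquad\text{so that}\qquad u_0+\Delta Z_1=\sum_j\nu_{s_j/4}*(\varphi_ju_0)\quad\text{in }B_{2\ell}.$$
In both sums, the term of index $j\ge1$ is supported in $\{s_j/4\le|y|\le9s_j/4\}$. These sets have bounded overlap, and only $j=0,1$ contribute on $B_r$. Hence
$$u_0+\Delta Z_1\le C\lambda\ \text{ in }B_{2\ell},\qquad\int_{B_r}Z_1\le C\lambda r^{m+2}.$$

By \eqref{eq:W}, $\Delta(W(1)-Z_1)\ge-C\lambda$ in $B_{2\ell}$. The mean value inequality, $Z_1\ge0$ and \eqref{es:W} give $W(1)-Z_1\le C_\lambda'\ell^2$ on $\pa B_\ell$. So Lemma \ref{lem:W} applies on $B_\ell$, with $T=1$ and $Z=Z_1+C_\lambda'|y|^2$. It gives $W(r^2)\le Z_1+C_\lambda r^2$ on $B_r$, and \eqref{goal} follows.
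\end{proof}

Let $p=\min(\frac12,2\beta)$ and $\varpi_\lambda(t)=t+|\{x:0<\dist(x,E_\lambda)\le\sqrt t\}|$. Note that $\varpi_\lambda(t)\to0$ as $t\to0$.

\begin{lem}\label{lem:layer}
For $0<t\le t_\lambda$ and $\varphi\in C^1(\ov\Om)$, we have
\begin{gather}
\label{lay1}\Big|\int_{E_\lambda}\varphi\,(u_k(t)-u_k^0)\Big|+\Big|\int_{E_\lambda}\varphi\,(v_k(t)-v_k^0)\Big|\le C_\lambda\|\varphi\|_{C^1}\,\varpi_\lambda(t)^{1/2},\\
\label{lay2}\int_{E_\lambda}u_k(t)^2\le\int_{E_\lambda}(u_k^0)^2+C_\lambda\int_{E_\lambda}|v_k(t)^p-(v_k^0)^p|+C_\lambda\varpi_\lambda(t).
\end{gather}
\end{lem}

\begin{proof}
We drop the index $k$ and write $\delta(x)=\dist(x,E_\lambda)$. Let $\chi(t,x)=\zeta(\delta(x)/\sqrt t)$, where $0\le\zeta\le1$ is smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty[$. By Lemma \ref{lem:saw}, $u\le C_\lambda$ on the support of $\chi$, for $t\le t_\lambda$. We have $\chi=1$ on $E_\lambda$ and $\int_{\Om\setminus E_\lambda}\chi(t)\le\varpi_\lambda(t)$. Moreover, $|\pa_t\chi|+|\nabla\chi|^2\le Ct^{-1}\mathbf 1_{\{\delta^2\le t\le4\delta^2\}}$. Integrating first in time, we find
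\begin{equation}\label{cutoff}
\int_0^t\!\!\int_\Om\big(1+|\pa_t\chi|+|\nabla\chi|^2\big)\le C\varpi_\lambda(t).
\end{equation}

Multiplying \eqref{s2} by $\chi^2v^{p-1}$ gives
\begin{multline}\label{vp}
(1-p)\int_\Om\chi^2A_2'(v)v^{p-2}|\nabla v|^2=\frac1p\ddt\int_\Om\chi^2v^p-\frac1p\int_\Om v^p\pa_t(\chi^2)\\
+2\int_\Om\chi A_2'(v)v^{p-1}\nabla\chi\cdot\nabla v-\int_\Om\chi^2v^p(r_v-r_cv^c-r_du^d).
\end{multline}
By the choice of $p$, we have $|\nabla v|^2+|\nabla v^\beta|^2\le Cv^{p-2}|\nabla v|^2$. Young's inequality and \eqref{cutoff} therefore yield
\begin{equation}\label{gradv}
\int_0^t\!\!\int_\Om\chi^2\big(|\nabla v|^2+|\nabla v^\beta|^2\big)\le C\int_{E_\lambda}|v(t)^p-v_0^p|+C_\lambda\varpi_\lambda(t).
\end{equation}
Similarly, multiplying \eqref{udiv} by $\chi^2u$ and using $\pa_uA_1\ge d_u$, we get
$$\ddt\int_\Om\chi^2u^2+d_u\int_\Om\chi^2|\nabla u|^2\le C_\lambda\int_\Om\big(\chi^2|\nabla v^\beta|^2+1+|\pa_t\chi|+|\nabla\chi|^2\big).$$
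Together with \eqref{cutoff} and \eqref{gradv}, this proves \eqref{lay2}. It also shows that $\chi\nabla A_1$ and $\chi\nabla A_2$ are bounded by $C_\lambda$ in $L^2(]0,t_\lambda[\times\Om)$. To obtain \eqref{lay1}, we test both equations with $\chi^2\varphi$, and use the Cauchy--Schwarz inequality and \eqref{cutoff}.
\end{proof}

\section{Proof of Existence}\label{sec:existence}

\begin{proof}[Proof of i)]
Assume first that neither $u_{in}$ nor $v_{in}$ is zero.

\emph{Positive times.} For large $\lambda$, both data have a positive integral on $E_\lambda$. By \eqref{lay1} with $\varphi=1$, the masses of $u_k(t_0)$ and $v_k(t_0)$ are bounded below by a positive constant, for all small $t_0$ and all large $k$. Corollary \ref{cor:bounds} and Lemma \ref{lem:reg} then bound $u_k$, $v_k$, their inverses and all their derivatives on compact subsets of $]0,\infty[\times\ov\Om$. A subsequence converges there, with all derivatives, to a positive solution $(u,v)$ of \eqref{s1}--\eqref{s3}. Estimates \eqref{th1}--\eqref{th3} follow from \eqref{es:v}, \eqref{es:glob} and \eqref{data}.

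\emph{Initial data.} By \eqref{data} and Lemma \ref{lem:saw}, $u_k^0\to u_{in}$ in $L^2(E_\lambda)$. So Lemmas \ref{lem:saw} and \ref{lem:layer} remain true for $(u,v)$ and $(u_{in},v_{in})$. In particular, as $t\to0$, we have $u(t)\rightharpoonup u_{in}$ and $v(t)\rightharpoonup v_{in}$ weakly in $L^2(E_\lambda)$, for every $\lambda$.

Since $v$ is bounded and $|\Om\setminus E_\lambda|\to0$, the weak convergence of $v(t)$ holds in $L^2(\Om)$. Multiplying the equation of $v_k$ by $v_k$ and passing to the limit, we get $\|v(t)\|_2^2\le\|v_{in}\|_2^2+Ct$. Hence $v(t)\to v_{in}$ strongly in $L^2(\Om)$. Now \eqref{lay2} shows that $u(t)\to u_{in}$ strongly in $L^2(E_\lambda)$. Combining this with the first inequality in \eqref{es:mass}, we obtain
$$\limsup_{t\to0}\int_{\Om\setminus E_\lambda}u(t)\le\int_{\Om\setminus E_\lambda}u_{in},\qquad\text{so that}\qquad\limsup_{t\to0}\|u(t)-u_{in}\|_1\le2\int_{\Om\setminus E_\lambda}u_{in}.$$
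Letting $\lambda\to\infty$, we conclude that $u,v\in C(\R_+;L^1(\Om))$.

\emph{Very weak formulation.} The functions $R_1$ and $R_2$ are bounded above. Their integrals over $]s,1[\times\Om$ are differences of masses, and so remain bounded as $s\to0$. Thus $R_1,R_2\in L^1(]0,1[\times\Om)$. The same is true of $A_1$, by \eqref{es:W} and Fatou's lemma, and $A_2$ is bounded. Integrating by parts on $]s,\infty[\times\Om$ and letting $s\to0$ gives the identities of Definition \ref{def:sol}.

\emph{Vanishing data.} If $v_{in}=0$ and $u_{in}\ne0$, we apply the above construction with $d_\beta=r_b=0$ and the data $(u_{in},1)$. Then $(u,0)$ solves the original problem. If $u_{in}=0$ and $v_{in}\ne0$, we apply it with $r_d=0$ and the data $(1,v_{in})$, and keep $(0,v)$. If both data vanish, we take $(0,0)$.
\end{proof}

\section{Special cases}\label{sec:special}

In this section, constants may depend on the initial data, but not on $k$. If exactly one datum is zero, the estimates on $(u_k,v_k)$ refer to the auxiliary system just described.

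\subsection{The case of bounded data}

\begin{proof}[Proof of ii)]
The bound on $u$ follows from \eqref{es:glob} and \eqref{data}. Assume now \eqref{uniq} and fix $T>0$.

\emph{Lower bounds.} If $\inf v_{in}>0$, the inequality $R_2\ge-Cv$ and the maximum principle give $v_k\ge e^{-Ct}\inf v_{in}$. The same bound holds for $v$.

Suppose that $\eta=\inf u_{in}>0$. We claim that $u\ge1/C$ on $]0,T]\times\Om$. Since $u$ is positive and continuous for $t>0$, it suffices to bound $u_k$ from below for small $t$, uniformly in $k$. For small $t$, the identity in \eqref{eq:W} gives $u_k-\Delta W\ge\eta-Ct\ge\eta/2$. At a negative minimum of $W-d_u\eta t/4$, we would have $A_1\le d_u\eta/4$ and $u_k\ge\eta/2$, which is impossible. Together with \eqref{es:W}, this shows that $d_u\eta t/4\le W\le Ct$. As $A_1\le Cu_k$, there is a fixed $\tau\in\,]0,\frac14[$ such that
\begin{equation}\label{lowmass}
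\int_{2\tau t}^{t/2}u_k(s,x)\,\mathrm ds\ge\frac tC\qquad\text{for all }x\in\ov\Om\text{ and all small }t.
\end{equation}

Next we use the charts \eqref{chart} with $r=\sqrt s$. Property \textbf{P2} and the interior $W^{1,2}_q$ estimate for the first equation in \eqref{nondiv} give $|\nabla v_k(s)|\le Cs^{-1/2}$ for small $s$. By \eqref{uniq}, the same bound holds for $d_\beta\nabla v_k^\beta$. Therefore, in the chart centred at $(t,x)$ with $r^2=(1-\tau)t$, equation \eqref{udiv} has the form $\PP u_k=0$ with uniform bounds on the coefficients. Now \textbf{P3} and \eqref{lowmass} give $u_k(t,x)\ge1/C$, as claimed.

\emph{Uniqueness.} Let $(\hat u,\hat v)$ be another very weak solution, bounded on $]0,T[\times\Om$. We write $[\Psi]=\Psi(u,v)-\Psi(\hat u,\hat v)$. For $0<q<1$, $s>0$ and $\hat s\ge0$, one has $|s^q-\hat s^q|\le s^{q-1}|s-\hat s|$. By \eqref{uniq} and the lower bounds, each of $[A_1]$, $[A_2]$, $[R_1]$, $[R_2]$ is thus bounded in absolute value by $C(|[u]|+|[v]|)$. Moreover,
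$$[A_1][u]\ge d_u[u]^2-C|[u]|\,|[v]|,\qquad[A_2][v]\ge d_v[v]^2.$$

Let $H=(1-\Delta)^{-1}$, with the Neumann condition, and $\|h\|_*^2=\int_\Om h\,Hh$. Then $\|Hh\|_2\le\|h\|_*$. Testing the equations with the Neumann eigenfunctions and summing, we find that $\|[u]\|_*^2$ is absolutely continuous, vanishes at $t=0$, and satisfies
$$\frac12\ddt\|[u]\|_*^2=-\int_\Om[A_1][u]+\int_\Om([A_1]+[R_1])\,H[u].$$
The analogous statement holds for $[v]$. Hence
\begin{align*}
\frac12\ddt\|[u]\|_*^2+\frac{d_u}2\|[u]\|_2^2&\le C\|[v]\|_2^2+C\big(\|[u]\|_2+\|[v]\|_2\big)\|[u]\|_*,\\
\frac12\ddt\|[v]\|_*^2+d_v\|[v]\|_2^2&\le C\big(\|[u]\|_2+\|[v]\|_2\big)\|[v]\|_*.
\end{align*}
We add a large multiple of the second inequality to the first. Young's inequality and Gronwall's lemma then give $[u]=[v]=0$.
\end{proof}

\subsection{The case of integrable fluxes}

\begin{proof}[Proof of iii)]
Only the time interval $]0,1[$ needs attention. We follow the duality and entropy estimates of \cite[Section 2]{Tr}. Multiply \eqref{eq:W} for $(u_k,v_k)$ by $A_1=\pa_tW$. Using \eqref{data}, \eqref{es:W} and the Poincar\'e--Wirtinger inequality, we get
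$$\int_0^1\!\!\int_\Om u_kA_1+\frac12\|\nabla W(1)\|_2^2\le\int_\Om(u_k^0+C)\,W(1)\le C\big(1+\|\nabla W(1)\|_2\big).$$
So $u_k$ is bounded in $L^{2+\alpha}(]0,1[\times\Om)$. Under either assumption of iii), $u_k^d$ is bounded in $L^1$. Identity \eqref{vp} with $\chi=1$ then bounds $\nabla v_k$ and $\nabla v_k^\beta$ in $L^2$.

Testing \eqref{udiv} with $u_k/(1+u_k)$ gives
$$\ddt\int_\Om\big(u_k-\log(1+u_k)\big)+\int_\Om(\pa_uA_1)\frac{|\nabla u_k|^2}{(1+u_k)^2}\le d_\beta\int_\Om\frac{|\nabla u_k|}{1+u_k}\,|\nabla v_k^\beta|+C.$$
Since $\pa_uA_1$ is comparable to $(1+u_k)^\alpha$, this bounds $(1+u_k)^{\alpha/2-1}\nabla u_k$ in $L^2$. By Fatou's lemma, all these bounds hold for $(u,v)$. Therefore $\nabla A_2\in L^2$, and
$$|\nabla A_1|\le C(1+u)^{1+\alpha/2}\,(1+u)^{\alpha/2-1}|\nabla u|+Cu\,|\nabla v^\beta|\in L^1.$$
Finally, $r_au^{1+a}\le r_uu-R_1\in L^1$. We may thus test the equations on $]s,\infty[\times\Om$ with any function in $C^1_c(\R_+\times\ov\Om)$, integrate by parts once, and let $s\to0$. This gives the weak formulation of \cite{Tr}.
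\end{proof}

\end{document}
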